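\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dB}{\overleftarrow{dB}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{Exact order of the Euler scheme for Backward Doubly SDEs\\
with irregular terminal condition, and application to Semilinear SPDEs}
\author{Claude}
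\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler scheme for decoupled forward-backward doubly stochastic differential equations whose
terminal function is only square integrable. The other coefficients are Lipschitz, and the backward noise may
depend on the control variable. We prove an error bound which needs no ellipticity and contains the known
rate for Lipschitz terminal functions. For a nondegenerate forward diffusion we find the order of the error,
from above and from below, for every terminal function. This gives necessary and sufficient conditions for
each rate of convergence. For the associated semilinear SPDE, graded time grids restore the optimal
mean square error $N^{-1}$ for terminal functions of any positive Sobolev smoothness, even though the forward
equation is itself discretized by the Euler method. The proofs rest on a time-weighted energy inequality.
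\end{abstract}

\noindent{\bf MSC Classification:} 60H10, 60H15, 60H35, 65C30.

\section{Introduction}

Semilinear stochastic partial differential equations (SPDEs in short) with a gradient in the noise term arise,
for instance, in filtering with correlated noises. We consider the system
\begin{equation}\label{spde}
u_t=\Phi+\int_t^T\big(Lu_s+f(s,\cdot,u_s,\nabla u_s\sigma)\big)ds+\int_t^Tg(s,\cdot,u_s,\nabla u_s\sigma)\,\dB_s ,
\end{equation}
where $L$ generates a diffusion $X$ driven by a Brownian motion $W$ independent of $B$. Pardoux and Peng
\cite{PP} related \eqref{spde} to the backward doubly stochastic differential equation (BDSDE in short)
\begin{equation}\label{bdsde}
Y_t=\Phi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)ds+\int_t^Tg(s,X_s,Y_s,Z_s)\dB_s-\int_t^TZ_sdW_s .
\end{equation}
Bally and Matoussi \cite{BaM} showed that this link persists for Sobolev solutions, with a terminal function
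$\Phi$ which is merely square integrable.

One way to approximate \eqref{spde} is analytic, by finite differences \cite{GK} or finite elements \cite{Wa};
see \cite{NT} for recent finite element estimates with nonsmooth data.

The other way is to discretize \eqref{bdsde}. For $g=0$, Zhang \cite{Zh} and Bouchard and Touzi \cite{BT}
obtained a squared error of the order of the time step $h$. The case where $g$ does not depend on $z$ was
treated by Aboura \cite{Ab} and Aman \cite{Am}, and in $L^p$ by Hu, Nualart and Song \cite{HNS}. Bachouch,
Ben Lasmar, Matoussi and Mnif \cite{BBMM} allowed $g$ to depend on $z$, and bounded the squared error by
$Ch(1+|x|^2)$ when $X_0=x$ and all the data are of class $C^2_b$. Bachouch and Matoussi \cite{BM} proved the
same bound for Lipschitz data. To our knowledge this is the best available result for \eqref{bdsde}.

Irregular terminal functions have been studied for $g=0$. Building on \cite{GG,GH}, Gobet and Makhlouf
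\cite{GM} and Geiss, Geiss and Gobet \cite{GGG} measure the smoothness of $\Phi$ by
\begin{equation}\label{phi}
\varphi(s):=E\big|\Phi(X_T)-E[\Phi(X_T)\mid\cF^W_{T-s}]\big|^2 .
\end{equation}
When $\varphi(s)=O(s^\theta)$ they bound the time regularity of $Z$, and show that grids refined near $T$
bring it back to the order $N^{-1}$, where $N$ is the number of steps. Converse statements are given in
\cite{GGG}, and further schemes in \cite{Tu}. These works rely on Malliavin weights, and assume that the
forward coefficients are elliptic and twice differentiable. The function $\varphi$ and the graded grids used
below are taken from them.

In this paper we keep the scheme of \cite{BBMM} and the Lipschitz assumptions of \cite{BM} on $b,\sigma,f,g$,
and we remove all regularity assumptions on $\Phi$. Our results are the following.
\begin{enumerate}
\item Without ellipticity, Theorem \ref{thA} bounds the error for every $\Phi$. It contains the rate of
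\cite{BBMM,BM}, and gives $h^\theta$ for $\theta$-H\"older functions.
\item With bounded and elliptic forward coefficients, Theorem \ref{thB} gives a two-sided estimate. On the
uniform grid, and up to a term of order $h$, the squared error is comparable to
$\varphi(h)+E|\Phi(X_T)-\Phi(X^\pi_T)|^2$, where $X^\pi$ is the forward Euler scheme. This holds for all $f$ and
$g$. It fails without ellipticity (Remark \ref{remell}).
\item Theorem \ref{thC} evaluates this quantity. After averaging over the initial point with an exponential
weight $\rho$, the squared error is $O(h)$ \emph{if and only if} $\Phi\in H^1_\rho$.
\item For the approximation of the SPDE, the term $E|\Phi(X_T)-\Phi(X^\pi_T)|^2$ disappears (Theorem \ref{thD}).
If $\sqrt\rho\,\Phi\in H^\beta$ for some $\beta\in(0,1]$, the squared error is $O(N^{-1})$ on the
$\beta$-graded grid. This holds for $(u,\nabla u\sigma)$ in $L^2_\rho$, and for $u_0(x)$ at every point $x$.
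The condition is also necessary for approximating $Z$ at this rate on that grid (Corollary \ref{cor}).
\end{enumerate}
As far as we know, statements 2 to 4 are new even for $g=0$. In place of Malliavin weights we use an energy
inequality for $\nabla u_t(X_t)$ with a weight in time, as in the classical smoothing estimates for parabolic
equations. The weight is the concave envelope of the step sizes. The lower bounds come from the same identity,
read in the opposite direction after averaging over $B$. They hold up to a term of the order of the mesh, and
for a class of grids which includes the uniform and graded ones but not all grids.

Section 2 introduces the assumptions and the scheme. Section 3 reduces the error to the time regularity of
$Z$. In Section 4 this regularity is estimated from both sides, and the first two theorems are proved.
Section 5 deals with the SPDE. The proofs of four technical lemmas form the Appendix.

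\section{Preliminaries and notations}

\subsection{Forward Backward Doubly Stochastic Differential Equation}

Let $W$ and $B$ be Brownian motions in $\R^m$ and $\R^l$, and let $X_0$ be a square integrable vector of
$\R^d$, the three being independent. The $\sigma$-field $\cF^W_t$ is generated by $X_0$ and $(W_s)_{s\le t}$,
and $\cF^B_{t,T}$ by the increments of $B$ on $[t,T]$. We set $\cF_t=\cF^W_t\vee\cF^B_{t,T}$ and
$\cG_t=\cF^W_t\vee\cF^B_{0,T}$. Among the processes which are $\cF_t$-measurable at time $t$, $\mathbb S^2$ and
$\mathbb H^2$ are defined by $E\sup_t|U_t|^2<\infty$ (with $U$ continuous) and $E\int_0^T|V_t|^2dt<\infty$.
Matrices carry the Frobenius norm, and $\jp x=(1+|x|^2)^{1/2}$. The forward equation is
\[
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad a=\sigma\sigma^*,\qquad L=\tfrac12a:\nabla^2+b\cdot\nabla .
\]
The process $Y$ takes its values in $\R^k$. The next two assumptions are always in force.

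\medskip\noindent{\bf Assumption (H1).} $b$ and $\sigma$ are $K$-Lipschitz, and $|b(0)|+|\sigma(0)|\le K$.

\medskip\noindent{\bf Assumption (H2).} $|f(t,0,0,0)|+|g(t,0,0,0)|\le K$, and there is $\alpha\in[0,1)$ such that,
with $\delta=|t-t'|^{1/2}+|x-x'|+|y-y'|$,
\[
|f(t,x,y,z)-f(t',x',y',z')|\le K\delta+K|z-z'|,\qquad
|g(t,x,y,z)-g(t',x',y',z')|\le K\delta+\alpha|z-z'| .
\]
The function $\Phi$ is only assumed to be Borel, with
\[
\Lambda:=1+E|X_0|^2+E|\Phi(X_T)|^2<\infty .
\]
Then \eqref{bdsde} has a unique solution in $\mathbb S^2\times\mathbb H^2$ \cite[Theorem 1.1]{PP}. The following
assumption is made only where it is mentioned.

\medskip\noindent{\bf Assumption (E).} For some $\lambda>0$, $|b|+|\sigma|\le1/\lambda$ and $a\ge\lambda I$.

\medskip
The positive constants $c,C$ depend only on $T,K,\alpha$, the dimensions, the grid constants $\kappa,M$ below,
and $\lambda$ when (E) is assumed. They do not depend on $\Phi$, $X_0$ or the number of steps. We write
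$A\asymp A'$ for $cA\le A'\le CA$.

We say that $(U,V)\in\mathbb S^2\times\mathbb H^2$ \emph{has coefficients} $F,G\in\mathbb H^2$ if
\[
U_t=U_T+\int_t^TF_sds+\int_t^TG_s\dB_s-\int_t^TV_sdW_s .
\]
Suppose that $|F|\le C(\gamma+|U|+|V|)$ and $|G|\le\alpha|V|+C(\gamma+|U|)$ for some process $\gamma$. The It\^o
formula of \cite[Lemma 1.3]{PP} and Young's inequality give
\begin{equation}\label{energy}
\frac d{dt}E|U_t|^2=E\big[|V_t|^2-|G_t|^2-2U_t\cdot F_t\big]\ge cE|V_t|^2-CE\big[|U_t|^2+\gamma_t^2\big].
\end{equation}
By Gronwall's lemma,
\begin{equation}\label{apriori}
\sup_{t\le s\le T}E|U_s|^2+E\int_t^T|V_s|^2ds\le CE\Big[|U_T|^2+\int_t^T\gamma_s^2ds\Big].
\end{equation}
In particular $\sup_tE|Y_t|^2+E\int_0^T|Z_t|^2dt\le C\Lambda$, and $Z\in\mathbb H^2$ is a Lipschitz function of
the pair $(X,\Phi(X_T))\in\mathbb H^2\times L^2$.

\subsection{Time grids and numerical scheme}

Let $\pi:0=t_0<\dots<t_N=T$, $I_n=[t_n,t_{n+1}]$, $h_n=t_{n+1}-t_n$ and $|\pi|=\max h_n$. We put $t_{-1}=0$ and
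$h_{-1}=0$. Fix $\kappa>1$ with $\kappa\alpha^2<1$, and $M\ge1$. All grids are assumed to have a sufficiently small
mesh, $|\pi|\le c$, and to satisfy
\begin{equation}\label{grid}
\prod_{n=0}^{N-2}q_n\le M,\qquad q_n:=\max\Big(1,\frac{h_n}{\kappa h_{n+1}}\Big).
\end{equation}
In particular $h_n\le Ch_{n+1}$.

Let $\omega$ be the least concave nondecreasing function on $[0,\infty)$ with $\omega(0)=0$ and
$\omega(T-t_n)\ge h_n$ for all $n<N$. Then $\omega(\tau)\le\min(\tau,|\pi|)$, with equality for $\tau\le h_{N-1}$
and for $\tau\ge T$. Hence
\[
\omega(\tau)=\int\min(\tau,s)\,\nu(ds),\qquad \omega'(\tau)=\nu((\tau,\infty)),
\]
where $\nu$ is a probability measure on $[h_{N-1},T]$ with mean $|\pi|$. By concavity
$t_{n+1}-t\le\omega(T-t)$ on $I_n$. Together with monotonicity and \eqref{grid}, this gives, for
$t\in[t_{n-1},t_{n+1}]$,
\begin{equation}\label{mesh}
t_{n+1}-t\le2\omega(T-t),\qquad\text{and}\qquad h_{n-1}+h_n\le C\omega(T-t)\ \text{ if }n\le N-2 .
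\end{equation}
The grid is called \emph{regular} if $\omega(T-t_n)\le Mh_n$ for all $n<N$.

\begin{Remark}\label{remgrid}
The uniform grid with step $h$ is regular, and $\nu=\delta_h$. For $\beta\in(0,1]$, the \emph{$\beta$-graded grid}
is $t_n=T-\tau_{N-n}$ with $\tau_j=T(j/N)^{1/\beta}$. The ratio $h_n/h_{n+1}$ depends only on $j=N-n$ and tends
to $1$ as $j\to\infty$, so \eqref{grid} holds with $M=M(\beta,\kappa)$. The concave function
$\omega_\beta(\tau)=\min(\tau,T^\beta(\tau\wedge T)^{1-\beta}/N)$ satisfies
$\omega_\beta(\tau_j)=\tau_j/j\le h_{N-j}\le\tau_j/(\beta j)$. Since $\tau_{j+1}\le2^{1/\beta}\tau_j$, we get
$2^{-1/\beta}\omega_\beta\le\omega\le\omega_\beta/\beta$. So these grids are regular too, if $M\ge1/\beta$.
\end{Remark}

The forward scheme is $X^\pi_0=X_0$ and $X^\pi_t=X^\pi_{t_n}+b(X^\pi_{t_n})(t-t_n)+\sigma(X^\pi_{t_n})(W_t-W_{t_n})$
on $I_n$. Classically $E|X_t-X^\pi_s|^2\le C|\pi|(1+E|X_0|^2)$ for $s,t\in I_n$. Under (E) one also has
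$\|X_t-X^\pi_s\|_{L^p}\le C_p|\pi|^{1/2}$ for every $p<\infty$. We assume that
\[
\cT_\pi:=E|\Phi(X_T)-\Phi(X^\pi_T)|^2
\]
is finite. Write $E_n=E[\,\cdot\mid\cG_{t_n}]$, and let $f_n,g_n$ be the values of $f,g$ at
$(t_n,X^\pi_{t_n},Y^\pi_{t_n},Z^\pi_{t_n})$. The backward scheme of \cite{BBMM} starts from
$Y^\pi_T=\Phi(X^\pi_T)$, $Z^\pi_T=0$, and reads
\begin{equation}\label{scheme}
Y^\pi_{t_n}=E_n\big[Y^\pi_{t_{n+1}}+g_{n+1}\Delta B_n\big]+h_nf_n,\qquad
h_nZ^\pi_{t_n}=E_n\big[(Y^\pi_{t_{n+1}}+g_{n+1}\Delta B_n)\Delta W_n^*\big],
\end{equation}
where $\Delta B_n,\Delta W_n$ are the increments over $I_n$. (Conditioning on $\cF_{t_n}$ gives the same result.)
On $I_n$, let $\widetilde Z^\pi$ be the integrand in the $(\cG_t)$-martingale representation of
$Y^\pi_{t_{n+1}}+g_{n+1}\Delta B_n$, and set
\[
Y^\pi_t=Y^\pi_{t_{n+1}}+(t_{n+1}-t)f_n+g_{n+1}(B_{t_{n+1}}-B_t)-\int_t^{t_{n+1}}\widetilde Z^\pi_sdW_s .
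\]
Then $h_nZ^\pi_{t_n}=E_n\int_{I_n}\widetilde Z^\pi_sds$. The squared error is
\begin{equation}\label{err}
\Err_\pi(Y,Z):=\sup_{t\le T}E|Y_t-Y^\pi_t|^2+\sum_{n<N}E\int_{I_n}\big(|Z_t-\widetilde Z^\pi_t|^2+|Z_t-Z^\pi_{t_n}|^2\big)dt .
\end{equation}
This is the error of \cite{BBMM}, increased by the error of the computed values $Z^\pi_{t_n}$.

\subsection{The nondegenerate case}

In this subsection (E) holds. Let $\rho$ be the probability density proportional to $e^{-\jp x}$. It satisfies
$|\nabla\rho|\le\rho$ and $\rho(x)\le e^{|x-y|}\rho(y)$. We write $\|\cdot\|$ for the norm of
$L^2_\rho=L^2(\rho\,dx)$, $H^j_\rho$ for the associated Sobolev spaces, $\Gamma_r$ for the density of
$\mathcal N(0,rI_d)$, and
\[
\cK(s,\psi):=\inf_{\Psi\in H^1_\rho}\big(\|\psi-\Psi\|^2+s\|\nabla\Psi\|^2\big).
\]
The next three lemmas are proved in the Appendix. The first one is known for uniform grids \cite{LM}.

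\begin{Lemma}\label{dens}
Let $\Xi$ be $X$, or $X^\pi$, or the process which follows $X^\pi$ up to a grid point and the exact dynamics afterwards.

(i) For $s<t$, the law of $\Xi_t$ given $\cF^W_s$ is at most $C\,\Gamma_{C(t-s)}(y-\Xi_s)dy$.

(ii) If $X_0$ has density $\rho$, then the density of $\Xi_t$ lies between $c\rho$ and $C\rho$.
\end{Lemma}

If $X_0$ has density $\rho$, it follows that
\begin{equation}\label{incr}
E\big[|\Xi_t-\Xi_s|^2|\psi(\Xi_t)|^2\big]\le C(t-s)\|\psi\|^2,\qquad
E|\psi(\Xi_t)-\psi(\Xi_s)|^2\le C\cK(t-s,\psi).
\end{equation}
For the second bound we used $\|\Psi(\cdot+w)-\Psi\|^2\le|w|^2e^{|w|}\|\nabla\Psi\|^2$. If $X_0=x$, then (i) gives
\begin{equation}\label{fromx}
\text{density of }\Xi_t\text{ at }y\ \le\ Ce^{-4|y-x|}\ \le\ C\rho(y)/\rho(x)\qquad\text{for }t\ge T/4 .
\end{equation}

Below, the random fields are $\cF^B_{t,T}$-measurable at time $t$, and $\mathbb L^2(H)=L^2(\Omega\times[0,T];H)$.

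\begin{Lemma}\label{exist}
For $\Phi\in L^2_\rho$, equation \eqref{spde} has a unique weak solution
$u\in L^2(\Omega;C([0,T];L^2_\rho))\cap\mathbb L^2(H^1_\rho)$, which depends continuously on $\Phi$.
If $\Phi\in H^1_\rho$, then $u\in\mathbb L^2(H^2_\rho)$.
\end{Lemma}

\begin{Lemma}\label{wentzell}
Let $w\in\mathbb L^2(H^1_\rho)$ solve $w_t=w_T+\int_t^T(Lw_s+F_s)ds+\int_t^TG_s\dB_s$ weakly, with
$w_T\in L^2_\rho$ and $F,G\in\mathbb L^2(L^2_\rho)$. Let $d\Xi_t=b^\circ_tdt+\sigma^\circ_tdW_t$ have bounded
$(\cF^W_t)$-adapted coefficients, and marginals bounded by a fixed multiple of $\rho$. Put
$L^\circ_t=\frac12\sigma^\circ_t\sigma^{\circ*}_t:\nabla^2+b^\circ_t\cdot\nabla$. If $w\in\mathbb L^2(H^2_\rho)$, then
$(w_t(\Xi_t),\nabla w_t(\Xi_t)\sigma^\circ_t)$ has coefficients
\[
\big(F_t+(L-L^\circ_t)w_t\big)(\Xi_t)\qquad\text{and}\qquad G_t(\Xi_t).
\]
If $\Xi=X$, this holds without the $H^2_\rho$ assumption, the term $(L-L^\circ_t)w_t$ being zero.
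\end{Lemma}

Set $v=\nabla u\,\sigma$. By uniqueness for \eqref{bdsde}, we have $Y_t=u_t(X_t)$ and $Z_t=v_t(X_t)$ on $[s,T]$ as
soon as the law of $X_s$ is bounded by a multiple of $\rho$.

\section{The discrete time approximation error}

For $\cZ\in\mathbb H^2$ put $\bar\cZ_n=h_n^{-1}E_n\int_{I_n}\cZ_sds$, and
\begin{align*}
\Reg_\pi(\cZ)&:=\sum_{n<N}E\int_{I_n}|\cZ_t-\bar\cZ_n|^2dt,\\
R_\pi(\cZ)&:=\sum_{n<N}\ \inf_{\zeta\in L^2(\cG_{t_n})}E\int_{t_{n-1}}^{t_{n+1}}|\cZ_t-\zeta|^2dt+E\int_{I_{N-1}}|\cZ_t|^2dt .
\end{align*}
Both are squares of seminorms on $\mathbb H^2$, bounded by $3E\int_0^T|\cZ_t|^2dt$. The next lemma extends
\cite[Theorem 3.1]{BBMM} to nonuniform grids and perturbed equations. Its proof is in the Appendix.

\begin{Lemma}\label{stab}
Let $(\cY,\cZ)$ have coefficients $F,G$, and suppose that for $t\in I_n$
\[
|F_t-f(t_n,X^\pi_{t_n},\cY_t,\cZ_t)|+|G_t-g(t_{n+1},X^\pi_{t_{n+1}},\cY_t,\cZ_t)|\le r_t .
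\]
Let \eqref{scheme} be started from arbitrary values $Y^\pi_T,Z^\pi_T\in L^2(\cF_T)$. Then
\[
\Err_\pi(\cY,\cZ)\le C\Big(E|\cY_T-Y^\pi_T|^2+h_{N-1}E|Z^\pi_T|^2+R_\pi(\cZ)
+E\!\int_0^T\!\big[r_t^2+|\pi|(|F_t|^2+|G_t|^2+|\cZ_t|^2)\big]dt\Big).
\]
The same holds on $[0,t_j]$, with a grid point $t_j$ in the role of $T$.
\end{Lemma}

\begin{Theorem}\label{red}
We have $\ \cT_\pi+\Reg_\pi(Z)\le\Err_\pi(Y,Z)\le C\big(|\pi|\Lambda+\cT_\pi+R_\pi(Z)\big)$.
\end{Theorem}

\begin{proof}
The lower bound holds because $\bar Z_n$ is the best approximation of $Z$ on $I_n$ by a $\cG_{t_n}$-measurable
variable. For the upper bound, apply Lemma \ref{stab} to $(Y,Z)$ with
$r_t=C(|\pi|^{1/2}+|X_t-X^\pi_{t_n}|+|X_t-X^\pi_{t_{n+1}}|)$.
\end{proof}

\section{Path regularity of the process $Z$}

\subsection{An energy inequality for the gradient}

We first work under (E), but with constants that survive when ellipticity is lost.

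\begin{Proposition}\label{grad}
Assume (E), $\Phi\in H^1_\rho$, and that the law of $X_0$ is bounded by a multiple of $\rho$. Let $\vartheta$ be a
bounded $C^2$ function such that
\[
\vartheta\ge\tfrac12,\qquad|\nabla\vartheta|+\vartheta|\nabla^2\vartheta|\le K',\qquad|b|+|\sigma|\le K'\vartheta .
\]
Put $P_t=(\vartheta\nabla u_t)(X_t)$, $p(t)=E|P_t|^2$ and $\Theta=E\vartheta(X_0)^2$, and take the continuous version
$Z_t=P_t(\sigma/\vartheta)(X_t)$. There is a process $Q$, equal to $(\nabla^2u_t\sigma)(X_t)$ if $\vartheta=1$, such
that $(P,Q)$ has coefficients $F,G$ with
\begin{equation}\label{FG}
|F|\le C(\vartheta(X)+|P|+|Q|),\qquad|G|\le\alpha|Q|+C(\vartheta(X)+|P|).
\end{equation}
Moreover
\begin{equation}\label{mono}
p(s)\le C(p(t)+\Theta)\qquad\text{for }s\le t,
\end{equation}
where $\Theta$ can be omitted if $f=g=0$, and
\begin{multline}\label{weighted}
\int_0^T\omega(T-t)E|Q_t|^2dt+\sum_{n<N}\int_{t_{n-1}}^{t_{n+1}}E|Z_t-Z_{t_{n-1}}|^2dt+R_\pi(Z)\\
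\le C\int_0^T\big(\omega'(T-t)+|\pi|\big)p(t)dt+C|\pi|\Theta .
\end{multline}
Here $C$ depends on $K'$, but not otherwise on $\lambda$, nor on $\sup\vartheta$.
\end{Proposition}

\begin{proof}
{\bf First step: the equation.} Since $u\in\mathbb L^2(H^2_\rho)$, we may differentiate \eqref{spde}. The field
$w=\partial_ju$ solves the equation of Lemma \ref{wentzell}, with drift and noise terms
\[
\partial_j[f(t,\cdot,u,v)]+\tfrac12\partial_ja:\nabla^2u+\nabla u\,\partial_jb
\qquad\text{and}\qquad\partial_j[g(t,\cdot,u,v)] .
\]
Now $\partial_jv=\nabla w\,\sigma+\nabla u\,\partial_j\sigma$ and $|\partial_ja:\nabla^2u|\le C|\nabla^2u\,\sigma|$.
Absolute continuity on lines gives $|\partial_j[g(t,\cdot,u,v)]|\le K+K|w|+\alpha|\partial_jv|$ a.e., and
similarly for $f$. By Lemma \ref{wentzell}, $P^0_t=\nabla u_t(X_t)$ and $Q^0_t=(\nabla^2u_t\sigma)(X_t)$ have
coefficients with
\[
|F^0|\le C(1+|P^0|+|Q^0|),\qquad|G^0|\le\alpha|Q^0|+C(1+|P^0|).
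\]
The constant $1$ is absent if $f=g=0$. The product rule gives
\[
Q=\vartheta Q^0+P^0\otimes\sigma^*\nabla\vartheta,\qquad
F=\vartheta F^0-P^0L\vartheta-Q^0\sigma^*\nabla\vartheta,\qquad G=\vartheta G^0 .
\]
As $|L\vartheta|+|\sigma^*\nabla\vartheta|\le C\vartheta$, we obtain \eqref{FG}.

{\bf Second step: the weighted estimate.} From $|b|+|\sigma|\le K'\vartheta$ and Gronwall's lemma,
$E[|X_t-X_s|^2\mid\cG_s]\le C(t-s)\vartheta(X_s)^2$. In particular $E\vartheta(X_t)^2\le C\Theta$. Then
\eqref{energy} reads
\[
p'(t)\ge cE|Q_t|^2-C(p(t)+\Theta),
\]
which implies \eqref{mono}. Multiply this inequality by $\omega(T-t)\le|\pi|$ and integrate. Since $\omega(0)=0$,
\[
\int_0^T\omega(T-t)p'(t)dt=-|\pi|p(0)+\int_0^T\omega'(T-t)p(t)dt .
\]
This bounds the first term of \eqref{weighted}.

{\bf Third step: increments of $Z$.} The function $\tilde\sigma=\sigma/\vartheta$ is bounded by $K'$, and
$|\tilde\sigma(y)-\tilde\sigma(x)|\le C|y-x|/\vartheta(x)$. For $s<t$ write
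$Z_t-Z_s=(P_t-P_s)\tilde\sigma(X_t)+P_s(\tilde\sigma(X_t)-\tilde\sigma(X_s))$. Condition the last term on $\cG_s$,
and use \eqref{FG} and \eqref{mono}. This gives
\[
E|Z_t-Z_s|^2\le CE|P_t-P_s|^2+C(t-s)p(s)\le C\int_s^t\big(E|Q_r|^2+p(r)+\Theta\big)dr .
\]
Take $s=t_{n-1}$ and integrate over $t\in[t_{n-1},t_{n+1}]$. This produces the weight
$t_{n+1}-r\le2\omega(T-r)$, and bounds the second term of \eqref{weighted}. For $R_\pi(Z)$, choose
$\zeta=Z_{t_{n-1}}$, and note that $\omega'(T-t)=1$ on $I_{N-1}$.
\end{proof}

\subsection{Upper bound without ellipticity}

With the infimum taken over the $C^1$ functions $\Psi$ with bounded gradient, put
\[
\cK_X(s):=\inf_\Psi E\big[|\Phi-\Psi|^2(X_T)+s\,\jp{X_T}^2|\nabla\Psi(X_T)|^2\big].
\]
By density, $\cK_X(s)\to0$ as $s\to0$ for every $\Phi$.

\begin{Proposition}\label{degen}
Under (H1) and (H2) only, $R_\pi(Z)\le C(|\pi|\Lambda+\cK_X(|\pi|))$.
\end{Proposition}

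\begin{proof}
Let $Z^\Psi$ correspond to the terminal function $\Psi$. By \eqref{apriori},
$R_\pi(Z)\le2R_\pi(Z^\Psi)+CE|\Phi-\Psi|^2(X_T)$. For $\eps\in(0,1)$, let $\chi_\eps$ be the projection onto the
ball of radius $1/\eps$. Append $d$ independent components to $W$, let $U$ be independent and uniform on the
unit ball, and set
\[
b^\eps=b\circ\chi_\eps,\quad\sigma^\eps=(\sigma\circ\chi_\eps,\ \eps I_d),\quad
X^\eps_0=\chi_\eps(X_0)+\eps U,\quad\vartheta(x)=\frac{\jp x}{1+\eps\jp x}.
\]
The functions $f,g$ ignore the new columns of $z$. Proposition \ref{grad} applies with $K'$ independent of $\eps$.
By \eqref{mono} with $t=T$, and since $\int_0^T\omega'=|\pi|$,
\[
R_\pi(Z^{\Psi,\eps})\le C|\pi|\,E\big[\jp{X^\eps_T}^2|\nabla\Psi(X^\eps_T)|^2+1+|X_0|^2\big].
\]
As $\eps\to0$, $X^\eps\to X$ in $\mathbb S^2$, hence $Z^{\Psi,\eps}\to(Z^\Psi,0)$ in $\mathbb H^2$. The added
variables are independent of $(X_0,W,B)$, so they do not change $R_\pi(Z^\Psi)$. Pass to the limit, and take the
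infimum over $\Psi$.
\end{proof}

\subsection{Two-sided bound in the nondegenerate case}

With $\varphi$ given by \eqref{phi}, define
\[
D_\pi:=\int\varphi(s)\,\nu(ds).
\]
Thus $\varphi(h_{N-1})\le D_\pi\le\Lambda$, and $D_\pi=\varphi(h)$ on the uniform grid.

\begin{Proposition}\label{two}
Under (E), $R_\pi(Z)\le C(D_\pi+|\pi|\Lambda)$. If the grid is regular, then also
$D_\pi\le C(\Reg_\pi(Z)+|\pi|\Lambda)$.
\end{Proposition}

\begin{proof}
Approximate $\Phi(X_T)$ in $L^2$ by $\Psi(X_T)$ with $\Psi\in C_c^\infty$, and then $X_0$ by $X^\eps_0$ as above. All the
quantities in the statement converge. So we may work under the hypotheses of Proposition \ref{grad}, with
$\vartheta=1$. By (E), $|P_t|\asymp|Z_t|$.

{\bf First step: the upper bound.} Apply \eqref{apriori} on $[T-s,T]$ to the pair
$(Y-E[\Phi(X_T)\mid\cF^W_{T-s}],Z)$, with $\gamma=1+|X|+|Y|$. We get
\begin{equation}\label{tail}
\int_{T-s}^Tp(t)dt\le C(\varphi(s)+s\Lambda).
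\end{equation}
Integrating against $\nu$ yields
\begin{equation}\label{rhs}
\int_0^T\big(\omega'(T-t)+|\pi|\big)p(t)dt\le C(D_\pi+|\pi|\Lambda).
\end{equation}
With \eqref{weighted} this proves the first claim. With \eqref{FG} it also gives
\begin{equation}\label{Fbound}
\int_0^T\omega(T-t)E|F_t|^2dt\le C(D_\pi+|\pi|\Lambda)\le C\Lambda .
\end{equation}

{\bf Second step: averaging over $B$.} A hat denotes the conditional expectation given $\cF^W_T$. It removes the
backward integrals, so that $d\hat P_t=-\hat F_tdt+\hat Q_tdW_t$. Put $V_n(\eta)=E|\eta-E[\eta\mid\cF^W_{t_n}]|^2$.
By Jensen's inequality, $\sum_n\int_{I_n}V_n(\hat Z_t)dt\le\Reg_\pi(Z)$. We have $\hat P_t=\hat Z_t\sigma^+(X_t)$,
where $\sigma^+=\sigma^*a^{-1}$ is bounded and Lipschitz. Comparing $\hat P_t$ with
$E[\hat Z_t\mid\cF^W_{t_n}]\,\sigma^+(X_{t_n})$, we find $V_n(\hat P_t)\le CV_n(\hat Z_t)+C|\pi|E|Z_t|^2$ for
$t\in I_n$. Therefore
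\begin{equation}\label{V}
\sum_{n<N}\int_{I_n}V_n(\hat P_t)dt\le C(\Reg_\pi(Z)+|\pi|\Lambda).
\end{equation}
On the other hand, the equation for $\hat P$ gives, for $t\ge t_n$,
\begin{equation}\label{QV}
\int_{t_n}^tE|\hat Q_s|^2ds\le2V_n(\hat P_t)+2(t-t_n)\int_{t_n}^tE|F_s|^2ds .
\end{equation}

{\bf Third step: a doubling inequality.} For a.e.\ $t$ we have $\hat P_t=\psi(X_t)$ with
$\psi=E\nabla u_t\in H^1_\rho$. Let $\zeta$ be the integrand in the martingale representation of $\psi(X_t)$. We apply
\eqref{mono} on $[0,t]$, with $f=g=0$ and terminal function $\psi$, and obtain $E|\zeta_r|^2\le CE|\zeta_s|^2$ for
$r\le s\le t$. Let $n\le N-2$ and let $t$ lie in the second half of $I_{n+1}$. Since $h_n\le Ch_{n+1}$,
\[
V_n(\hat P_t)=\int_{t_n}^tE|\zeta_s|^2ds\le C\int_{t_{n+1}}^tE|\zeta_s|^2ds=CV_{n+1}(\hat P_t).
\]
Insert this in \eqref{QV}, integrate over these values of $t$, and use \eqref{mesh}:
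\[
h_n\int_{I_n}E|\hat Q_s|^2ds\le C\int_{I_{n+1}}V_{n+1}(\hat P_t)dt+C|\pi|\int_{t_n}^{t_{n+2}}\omega(T-s)E|F_s|^2ds .
\]
As the grid is regular, $\omega(T-s)\le Mh_n$ on $I_n$. On the last interval $\omega(T-s)=T-s$, and there we
integrate \eqref{QV} over $t\in I_{N-1}$ directly. Summing, and using \eqref{Fbound} and \eqref{V}, we get
\begin{equation}\label{Qlow}
\int_0^T\omega(T-t)E|\hat Q_t|^2dt\le C(\Reg_\pi(Z)+|\pi|\Lambda).
\end{equation}

{\bf Fourth step: conclusion.} Put $\hat p(t)=E|\hat P_t|^2$. Averaging \eqref{bdsde} over $B$ gives
\[
\varphi(s)\le E|\Phi(X_T)-\hat Y_{T-s}|^2\le C\int_{T-s}^T\hat p(t)dt+Cs\Lambda .
\]
Integrate against $\nu$, and then by parts:
\begin{align*}
cD_\pi-|\pi|\Lambda&\le\int_0^T\omega'(T-t)\hat p(t)dt\\
&=|\pi|\hat p(0)+\int_0^T\omega(T-t)E\big[|\hat Q_t|^2-2\hat P_t\cdot\hat F_t\big]dt .
\end{align*}
By \eqref{mono}, $\hat p(0)\le C(1+\int_0^Tp)\le C\Lambda$. By Young's inequality and \eqref{Fbound}, the term
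containing $\hat P\cdot\hat F$ is at most $C\eps D_\pi+C\eps^{-1}|\pi|\Lambda$ for $\eps\in(0,1)$. We choose $\eps$
small and conclude with \eqref{Qlow}.
\end{proof}

\subsection{Application to the convergence of the scheme}

Theorem \ref{red}, combined with Propositions \ref{degen} and \ref{two}, proves the next two theorems.

\begin{Theorem}\label{thA}
Under (H1) and (H2), for every $\Phi$,
\[
\Err_\pi(Y,Z)\le C\big(|\pi|\Lambda+\cT_\pi+\cK_X(|\pi|)\big).
\]
\end{Theorem}

\begin{Theorem}\label{thB}
Under (H1), (H2) and (E), for every $\Phi$ and every regular grid,
\[
\Err_\pi(Y,Z)+|\pi|\Lambda\ \asymp\ |\pi|\Lambda+\cT_\pi+D_\pi .
\]
The upper bound on $\Err_\pi(Y,Z)$ does not require the grid to be regular.
\end{Theorem}

\begin{Remark}
Let $X_0=x$ and let $\Phi$ be $\theta$-H\"older, $0<\theta\le1$. Mollifying $\Phi$ at scale $|\pi|^{1/2}$ in Theorem
\ref{thA} gives $\Err_\pi(Y,Z)\le C_\Phi|\pi|^\theta(1+|x|^2)$. The case $\theta=1$ is the rate of \cite{BBMM,BM}.
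\end{Remark}

\begin{Remark}
The lower bound uses the last term of \eqref{err}. This cannot be avoided in general, since the error of
\cite{BBMM} vanishes for $f=g=0$ and $X=W$. However, take $k=1$, $f=0$, $g=\alpha z$ and the uniform grid. As
$Z^\pi_T=0$, the last step of the scheme gives exactly
\[
E|Y_{t_{N-1}}-Y^\pi_{t_{N-1}}|^2+E\int_{I_{N-1}}|Z_t-\widetilde Z^\pi_t|^2dt
=\cT_\pi+\alpha^2E\int_{I_{N-1}}|Z_t|^2dt\ge\cT_\pi+\alpha^2\varphi(h).
\]
For this equation with $\alpha>0$, Theorem \ref{thB} thus also gives the order of the error of \cite{BBMM}, for
every $\Phi$.
\end{Remark}

\begin{Remark}\label{remell}
Theorem \ref{thB} is false without ellipticity. Take $T=1$, the uniform grid with $N$ even, $f=g=0$, $X_0=0\in\R^2$,
$m=1$, and
\[
b=(0,1)^*,\qquad\sigma(x)=\big(\min(\eps,(\tfrac12-x_2)^+),\,0\big)^*,\qquad\Phi(x)=\sin(\sqrt Nx_1/\eps),
\qquad\eps\le h .
\]
The constant in (H1) is fixed, $\Lambda\le2$ and $\varphi(h)=0$. We have $\Phi(X^\pi_T)=\sin(\sqrt NW_{1/2})$, and
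$\Phi(X_T)$ tends to this variable as $\eps\to0$, so $\cT_\pi\to0$. In the limit, the interval
$[\frac12-h,\frac12]$ contributes to $\Reg_\pi(Z)$ at least the infimum over $\theta$ of the squared $L^2$ distance
between $\sin(\theta+G)$ and the affine functions of a standard Gaussian variable $G$. This is a positive
absolute constant, whereas $|\pi|\Lambda\le2/N$.
\end{Remark}

\section{Numerical scheme for the weak solution of the SPDE}

Throughout this section (E) holds and $\Phi\in L^2_\rho$. We put $A=1+\|\Phi\|^2$.

\subsection{The error in terms of Sobolev smoothness}

Let $\mu_\Phi$ be the measure whose density is the squared modulus of the Fourier transform of
$\sqrt\rho\,\Phi$. Define
\[
S(s):=\int\min(1,s\jp\xi^2)\,\mu_\Phi(d\xi),\qquad
\cN_\pi:=\int S\,d\nu=\int\jp\xi^2\,\omega(\jp\xi^{-2})\,\mu_\Phi(d\xi).
\]
Multiplication by $\sqrt\rho$ is an isomorphism from $L^2_\rho$ onto $L^2(\R^d)$, and from $H^1_\rho$ onto
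$H^1(\R^d)$. By Plancherel's theorem, for $s\le T$,
\begin{equation}\label{KS}
\cK(s,\Phi)+s\|\Phi\|^2\asymp\inf_\Psi\big(\|\Phi-\Psi\|^2+s\|\Psi\|^2_{H^1_\rho}\big)\asymp S(s).
\end{equation}

\begin{Lemma}\label{fourier}
If $X_0$ has density $\rho$, then $\varphi(s)\asymp\cK(s,\Phi)$ and $D_\pi+|\pi|\Lambda\asymp|\pi|+\cN_\pi$.
If $X_0=x$, then $D_\pi+|\pi|\Lambda\le C(|\pi|+\cN_\pi)/\rho(x)$.
\end{Lemma}

\begin{proof}
Let $X_0$ have density $\rho$, so that $\Lambda\asymp A$. By density we may assume $\Phi\in H^1_\rho$. By \eqref{incr},
$\varphi(s)\le E|\Phi(X_T)-\Phi(X_{T-s})|^2\le C\cK(s,\Phi)$. Conversely, let $\Psi$ be the solution at time $T-s$ of
\eqref{spde} with $f=g=0$, so that $\Psi(X_{T-s})=E[\Phi(X_T)\mid\cF^W_{T-s}]$. For that equation, \eqref{mono} gives
$s\|\nabla\Psi\|^2\le C\int_{T-s}^Tp\le C\varphi(s)$. By Lemma \ref{dens}(ii) and \eqref{incr},
\[
\|\Phi-\Psi\|^2\le CE|\Phi(X_T)-\Psi(X_T)|^2\le C\varphi(s)+CE|\Psi(X_{T-s})-\Psi(X_T)|^2\le C\varphi(s).
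\]
So $\varphi\asymp\cK(\cdot,\Phi)$, and it remains to integrate \eqref{KS} against $\nu$.

Now let $X_0=x$. By \eqref{fromx}, $\Lambda\le CA/\rho(x)$. Since $\varphi(s)$ is the expectation of a fixed
nonnegative function of $X_{T-s}$, \eqref{fromx} and the first part give $\varphi(s)\le C\cK(s,\Phi)/\rho(x)$ for
$s\le T/2$. For $s>T/2$ we use $\varphi(s)\le Cs\Lambda$. Integrating against $\nu$ completes the proof.
\end{proof}

The next lemma controls the terminal error. Estimates of this kind are due to Avikainen \cite{Av} and to Taguchi,
Tanaka and Yuasa \cite{TTY}, from whom we take the use of maximal functions. For indicator functions their bounds
lose an arbitrarily small amount in the exponent. The dyadic splitting below avoids this loss.

\begin{Lemma}\label{term}
We have $\cT_\pi\le CS(|\pi|)$ if $X_0$ has density $\rho$, and $\cT_\pi\le CS(|\pi|)/\rho(x)$ if $X_0=x$.
\end{Lemma}

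\begin{proof}
Let $X_0=x$, $e=X-X^\pi$, and let $\Xi$ be $X$ or $X^\pi$. We claim that for $\psi\ge0$
\begin{equation}\label{joint}
E\big[|e_T|^2\psi(\Xi_T)\big]\le C|\pi|\int\psi(y)e^{-2|y-x|}dy .
\end{equation}
Put $\tau_j=T2^{-j-1}$ and $\Delta_j=e_{T-\tau_j}-e_{T-2\tau_j}$, so that $e_T=\sum_{j\ge0}\Delta_j$. Let $q=d+1$, with
conjugate exponent $q'\le2$. The Burkholder--Davis--Gundy inequality gives $\|\Delta_j\|_{L^{2q}}^2\le C|\pi|\tau_j$.
We condition on $\cF^W_{T-\tau_j}$, and use successively Lemma \ref{dens}(i), H\"older's inequality, \eqref{fromx}
and Young's convolution inequality:
\begin{align*}
E\big[|\Delta_j|^2\psi(\Xi_T)\big]&\le CE\big[|\Delta_j|^2(\Gamma_{C\tau_j}*\psi)(\Xi_{T-\tau_j})\big]
\le C|\pi|\tau_j\big\|e^{-2|\cdot-x|}(\Gamma_{C\tau_j}*\psi)\big\|_{L^{q'}(\R^d)}\\
&\le C|\pi|\tau_j\big\|e^{2|\cdot|}\Gamma_{C\tau_j}\big\|_{L^{q'}(\R^d)}\int\psi(y)e^{-2|y-x|}dy .
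\end{align*}
The last norm is at most $C\tau_j^{-d/(2q)}\le C\tau_j^{-1/2}$. As $\sum_j\tau_j^{1/4}<\infty$, Minkowski's inequality
proves \eqref{joint}.

Let $\Psi\in H^1_\rho$, and let $\mathcal M$ be the maximal operator over balls of radius at most $2$. It is bounded on
$L^2_\rho$, because $\rho$ varies by a bounded factor on such balls. For $y,y'$ outside a null set, with
$|y-y'|\le1$, one has $|\Psi(y)-\Psi(y')|\le C|y-y'|(\mathcal M|\nabla\Psi|(y)+\mathcal M|\nabla\Psi|(y'))$, see
\cite{BH}. Hence, with $\psi=(\mathcal M|\nabla\Psi|)^2+|\Psi|^2$, we have
$|\Psi(y)-\Psi(y')|^2\le C|y-y'|^2(\psi(y)+\psi(y'))$ whatever the distance $|y-y'|$. By \eqref{joint} and \eqref{fromx},
\[
\cT_\pi\le C\int\big(|\Phi-\Psi|^2+|\pi|\psi\big)(y)\,e^{-2|y-x|}dy .
\]
Since $e^{-2|y-x|}\le e^{-|y-x|}\rho(y)/\rho(x)$ and $\int\psi\rho\le C\|\Psi\|^2_{H^1_\rho}$, both claims follow from
\eqref{KS}.
\end{proof}

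Theorem \ref{thB} and these two lemmas give the following statement.

\begin{Theorem}\label{thC}
Assume (H1), (H2) and (E), and let $\pi$ be the uniform grid with step $h$. If $X_0=x$, then
$\Err_\pi(Y,Z)\le C(h+S(h))/\rho(x)$. If $X_0$ has density $\rho$, then
\[
\Err_\pi(Y,Z)+hA\ \asymp\ h+\int\min(1,h\jp\xi^2)\,\mu_\Phi(d\xi).
\]
In the latter case, the error is $O(h)$ if and only if $\Phi\in H^1_\rho$.
\end{Theorem}

\subsection{Rate of convergence for the weak solution}

By backward induction, $Y^\pi_{t_n}=u^\pi_n(X^\pi_{t_n})$ and $Z^\pi_{t_n}=v^\pi_n(X^\pi_{t_n})$, where $u^\pi_n$ and
$v^\pi_n$ are $\cF^B_{t_n,T}$-measurable random functions which do not depend on $X_0$. They are the numerical
approximations of $u$ and $v$, and they involve only Euler steps of the forward equation. Put
\[
\Err_\pi(u,v):=\max_nE\|u_{t_n}-u^\pi_n\|^2+\sum_{n<N}\int_{I_n}E\|v_t-v^\pi_n\|^2dt .
\]
When $X_0$ has density $\rho$, we also consider the error on $Z$ along the exact diffusion,
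\[
\Err^X_\pi:=\sum_{n<N}\int_{I_n}E|Z_t-v^\pi_n(X_{t_n})|^2dt .
\]

\begin{Theorem}\label{thD}
Assume (H1), (H2) and (E). For every $\Phi\in L^2_\rho$:

(i) $\Err_\pi(u,v)+\Err^X_\pi\le C(|\pi|+\cN_\pi)$.

(ii) If the grid is regular, $\Err^X_\pi+|\pi|A\asymp|\pi|+\cN_\pi$.

(iii) For every $x\in\R^d$, the solution started from $X_0=x$ satisfies
$E|Y_0-u^\pi_0(x)|^2\le C(|\pi|+\cN_\pi)/\rho(x)$.
\end{Theorem}

\begin{proof}
For a fixed grid all these quantities are continuous in $\Phi\in L^2_\rho$, so we may assume $\Phi\in H^1_\rho$. Put
$\delta=|\pi|+\cN_\pi$, and note that $|\pi|A\le C\delta$. Until the last step, $X_0$ has density $\rho$.

{\bf First step: regularity.} Let $m(t)=E\|\nabla u_t\|^2+E\|\nabla^2u_t\|^2$. From \eqref{weighted}, \eqref{rhs} and
Lemmas \ref{dens} and \ref{fourier},
\begin{equation}\label{J}
\int_0^T\omega(T-t)m(t)dt+\sum_{n<N}\int_{t_{n-1}}^{t_{n+1}}E|Z_t-Z_{t_{n-1}}|^2dt\le C\delta .
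\end{equation}
The function $\cK(\cdot,\Phi)$ is concave and $T-t_{N-2}\le Ch_{N-1}$. So \eqref{tail} and Lemma \ref{fourier} give
\begin{equation}\label{end}
\int_{t_{N-2}}^TE\|\nabla u_t\|^2dt\le C\big(\cK(h_{N-1},\Phi)+|\pi|A\big)\le C\delta .
\end{equation}

{\bf Second step: the exact solution along the Euler path.} Let $\Xi$ coincide with $X^\pi$ up to $t_{N-1}$ and follow
the exact dynamics afterwards. Denote its diffusion coefficient by $\sigma^\circ_t$, and put $\cY_t=u_t(\Xi_t)$ and
$\cZ_t=\nabla u_t(\Xi_t)\sigma^\circ_t$. By Lemma \ref{wentzell}, the hypothesis of Lemma \ref{stab} holds with
\[
r_t=C\Big(|\pi|^{1/2}+|\Xi_t-X^\pi_{t_n}|+|\Xi_t-X^\pi_{t_{n+1}}|
+\mathbf 1_{n\le N-2}\,|\Xi_t-\Xi_{t_n}|\,\big(|\nabla u_t|+|\nabla^2u_t|\big)(\Xi_t)\Big),\quad t\in I_n .
\]
The field $u$ is independent of $\Xi$. Hence \eqref{incr}, \eqref{mesh} and \eqref{J} give $E\int_0^Tr_t^2dt\le C\delta$.
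It follows that the coefficients of $(\cY,\cZ)$ satisfy $E\int_0^T(|F_t|^2+|G_t|^2+|\cZ_t|^2)dt\le CA$. Since
$\Xi_{t_{N-1}}=X^\pi_{t_{N-1}}$, \eqref{incr} and \eqref{end} also give
\[
E|\cY_T-Y^\pi_T|^2=E|\Phi(\Xi_T)-\Phi(X^\pi_T)|^2\le C\cK(h_{N-1},\Phi)\le C\delta .
\]
It remains to bound $R_\pi(\cZ)$. For a grid point $s$ and a.e.\ $t>s$, \eqref{incr} yields
\begin{equation}\label{freeze}
E|\cZ_t-v_t(\Xi_s)|^2+E|Z_t-v_t(X_s)|^2\le C(t-s)m(t).
\end{equation}
The laws of $\Xi_s$ and $X_s$ are comparable, so
\[
E|v_t(\Xi_s)-v_s(\Xi_s)|^2\le CE|v_t(X_s)-Z_s|^2\le C(t-s)m(t)+CE|Z_t-Z_s|^2 .
\]
In the definition of $R_\pi(\cZ)$, choose $\zeta=v_s(\Xi_s)$ with $s=t_{n-1}$ if $n\le N-2$, and $\zeta=0$ if $n=N-1$.
By \eqref{mesh}, \eqref{J} and \eqref{end}, $R_\pi(\cZ)\le C\delta$. Lemma \ref{stab} now gives
$\Err_\pi(\cY,\cZ)\le C\delta$.

{\bf Third step: proof of (i) and (ii).} For $n<N$ and $t\in I_n$,
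\begin{gather*}
(u_{t_n}-u^\pi_n)(\Xi_{t_n})=\cY_{t_n}-Y^\pi_{t_n},\qquad
(v_t-v^\pi_n)(\Xi_{t_n})=\big(v_t(\Xi_{t_n})-\cZ_t\big)+\big(\cZ_t-Z^\pi_{t_n}\big),\\
Z_t-v^\pi_n(X_{t_n})=\big(Z_t-v_t(X_{t_n})\big)+(v_t-v^\pi_n)(X_{t_n}).
\end{gather*}
We estimate $v_t(\Xi_{t_n})-\cZ_t$ and $Z_t-v_t(X_{t_n})$ by \eqref{freeze} and \eqref{J} if $n\le N-2$, and by \eqref{end}
if $n=N-1$. Lemma \ref{dens}(ii) then gives (i). Since $\Err^X_\pi\ge\Reg_\pi(Z)$, statement (ii) follows from
Proposition \ref{two} and Lemma \ref{fourier}.

{\bf Fourth step: proof of (iii).} Fix $t\le3T/4$, and start the diffusion at time $t$ from a density $\varrho$ bounded by
a multiple of $\rho$. By \eqref{mono} and \eqref{apriori}, $\int E|\nabla u_t|^2\varrho\,dy$ is at most $C$ times the
corresponding value of $\Lambda$. For $\varrho=\rho$ this value is at most $CA$. For compactly supported $\varrho$ it is at
most $CA\int\varrho/\rho\,dy$, by \eqref{fromx}. Consequently
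\begin{equation}\label{point}
E\|\nabla u_t\|^2\le CA,\qquad E|\nabla u_t(y)|^2\le CA/\rho(y)\quad\text{for a.e. }y .
\end{equation}
As $1/\rho$ is convex, $E|u_t(y)-u_t(y')|^2\le CA|y-y'|^2(1/\rho(y)+1/\rho(y'))$ for $y,y'$ outside a null set.

Now let $X_0=x$. We may assume $|\pi|\le T/8$, and choose $t_j\in[T/2,5T/8]$. By \eqref{fromx},
$(Y_t,Z_t)=(u_t,v_t)(X_t)$ on $[T/4,T]$. The last inequality, the $L^4$ error bound for $X^\pi$ and Lemma \ref{dens}(i) give
$E|u_{t_j}(X_{t_j})-u_{t_j}(X^\pi_{t_j})|^2\le C|\pi|A/\rho(x)$. Together with \eqref{fromx}, \eqref{point} and
$h_{j-1}\le Ch_j$, this yields
\[
E|Y_{t_j}-Y^\pi_{t_j}|^2+h_{j-1}E|Z^\pi_{t_j}|^2+E\int_{I_{j-1}}|Z_t|^2dt
\le\frac C{\rho(x)}\big(\Err_\pi(u,v)+|\pi|A\big)\le\frac{C\delta}{\rho(x)} .
\]
Apply Lemma \ref{stab} to $(Y,Z)$ on $[0,t_j]$, with $r$ as in the proof of Theorem \ref{red}. The terms not yet estimated
are at most $C(R_\pi(Z)+|\pi|\Lambda)$. This is at most $C\delta/\rho(x)$, by Proposition \ref{two} and Lemma \ref{fourier}.
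\end{proof}

\begin{Corollary}\label{cor}
Assume (H1), (H2) and (E), and consider the $\beta$-graded grids with $N$ steps, where $0<\beta\le1$. Let $0<\theta<1$. Then
\[
\Err^X_\pi=O(N^{-1})\iff\sqrt\rho\,\Phi\in H^\beta(\R^d),\qquad
\Err^X_\pi=O(N^{-\theta})\iff\sqrt\rho\,\Phi\in B^{\beta\theta}_{2,\infty}(\R^d).
\]
In each case the same rate holds for $\Err_\pi(u,v)$, and for $E|Y_0-u^\pi_0(x)|^2$ at every $x$.
\end{Corollary}

\begin{proof}
By Remark \ref{remgrid}, $|\pi|\asymp N^{-1}$ and $\cN_\pi\asymp\int\min(1,\jp\xi^{2\beta}/N)\mu_\Phi(d\xi)$, with constants
depending on $\beta$. This integral is $O(N^{-1})$ if and only if $\int\jp\xi^{2\beta}d\mu_\Phi<\infty$, by monotone
convergence. A dyadic decomposition shows that it is $O(N^{-\theta})$ if and only if
$\mu_\Phi(\jp\xi>R)=O(R^{-2\beta\theta})$, which characterizes the Besov space. Apply Theorem \ref{thD}.
\end{proof}

\begin{Remark}
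If $\Phi$ is the indicator function of a ball or of a half-space, then $S(h)$ is of order $h^{1/2}$. For all $f$ and $g$, the
error $\Err^X_\pi$ is then of exact order $N^{-1/2}$ on the uniform grid, and it is $O(N^{-1})$ on the $\beta$-graded grid if
and only if $\beta<1/2$. No grid improves on $N^{-1}$ in general: for $d=1$, $X=X_0+W$, $f=g=0$ and $\Phi(x)=x^2$, one has
$\Reg_\pi(Z)=2\sum_nh_n^2\ge2T^2/N$.
\end{Remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{dens}}

We follow the parametrix method of \cite{KM,LM}. Consider first $X^\pi$, with $X_0=x$ and $s=0$. Adding $t$ to the grid
does not change $X^\pi_t$, so we may assume $t=t_n$; condition \eqref{grid} will not be used. Let $\gamma_\Sigma$ be the
centered Gaussian density with covariance $\Sigma$. Fix $y$, and for $j<n$ put $\tau_j=t-t_j$ and
\[
\psi_j(z)=\gamma_{\tau_ja(y)}(y-z),\qquad\chi_j(z)=\gamma_{(\tau_j-h_j)a(y)+h_ja(z)}\big(y-z-h_jb(z)\big).
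\]
We have $E\psi_{j+1}(X^\pi_{t_{j+1}})=E\chi_j(X^\pi_{t_j})$ for $j\le n-2$, and the density of $X^\pi_t$ at $y$ is
$p_n(y)=E\chi_{n-1}(X^\pi_{t_{n-1}})$. Therefore
\begin{equation}\label{param}
p_n(y)=E\psi_0(X_0)+\sum_{j<n}E(\chi_j-\psi_j)(X^\pi_{t_j}).
\end{equation}
Interpolate linearly between the covariances, and between the arguments, of $\psi_j$ and $\chi_j$. The covariance stays
comparable to $\tau_jI$ and moves by at most $Ch_j|y-z|$, while the argument moves by at most $Ch_j$. Differentiating along
this path, we find constants $C_0,C_1$ such that
\[
\psi_0(z)\le C_0\Gamma_{C_1t}(y-z),\qquad|\chi_j-\psi_j|(z)\le C_0h_j\tau_j^{-1/2}\Gamma_{C_1\tau_j}(y-z).
\]
Choose $\eta$ such that $C_0\int_0^\infty r^{-1/2}e^{-\eta r}dr\le\frac12$. The integrand is decreasing, so
$C_0\sum_jh_j\tau_j^{-1/2}e^{-\eta\tau_j}\le\frac12$ on any grid. We may take $C_0\ge1$. Since
$\Gamma_r*\Gamma_{r'}=\Gamma_{r+r'}$, \eqref{param} gives by induction
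$p_n(y)\le2C_0e^{\eta t_n}\Gamma_{C_1t_n}(y-x)$. This proves (i) when $s$ is a grid point. Otherwise we compose with the first
partial step, which is conditionally Gaussian.

If $X_0$ has density $\rho$, then $p_n\le C\rho$ because $\Gamma_r*\rho\le C\rho$ for $r\le C$. Moreover
$\sum_jh_j\tau_j^{-1/2}\le2\sqrt t$ and $|\gamma_{ta(y)}*\rho-\rho|(y)\le C\sqrt t\,\rho(y)$. So \eqref{param} yields
$|p_n-\rho|\le C\sqrt t\,\rho$, and $p_n\ge\rho/2$ for $t\le t_*$, where $t_*>0$ is a constant. For $|\pi|\le t_*/2$, we
restart at grid points at most $1+2T/t_*$ times, and obtain (ii).

These inequalities between measures pass to the weak limit as $|\pi|\to0$, which gives the lemma for $X$. The third case
follows by composition.\qed

\subsection{Proof of Lemma \ref{exist}}

Write $Lu=\frac12\operatorname{div}(a\nabla u)+\nabla u\,\tilde b$, where $\tilde b=b-\frac12\operatorname{div}a$ is bounded.
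In the triple $H^1_\rho\subset L^2_\rho\subset(H^1_\rho)'$ we have
$2\langle Lw,w\rangle\le-\|\nabla w\sigma\|^2+C\|\nabla w\|\|w\|$. Let $\delta f,\delta g$ be the differences of the
nonlinear terms at two functions whose difference is $w$. Since $\alpha<1$,
\[
2\langle Lw+\delta f,w\rangle+\|\delta g\|^2\le-c\|\nabla w\|^2+C\|w\|^2 .
\]
The coefficients are also Lipschitz on $H^1_\rho$. After reversing time, the theorem of Krylov and Rozovskii \cite{KR} on
monotone coercive equations gives existence, uniqueness, stability, and It\^o's formula for $\|\cdot\|^2$.

Let $\Phi\in H^1_\rho$. For $0<|y|\le1$ put $D\psi=(\psi(\cdot+y)-\psi)/|y|$, with adjoint $D^*$ in $L^2(dx)$. Set $w=Du$ and
$\ell=\nabla u\,\tilde b+f(t,\cdot,u,v)\in\mathbb L^2(L^2_\rho)$. It\^o's formula gives
\[
E\|w_0\|^2=\|D\Phi\|^2+E\int_0^T\!\Big(\|Dg\|^2-\!\int\!\big(a\nabla w+(Da)\nabla u(\cdot+y)\big)\cdot\nabla(\rho w)\,dx
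+2\!\int\!\ell\cdot D^*(\rho w)\,dx\Big)dt .
\]
Here $|Da|\le C$, $\|w\|\le C\|\nabla u\|$, $\|\rho^{-1}D^*(\rho w)\|\le C\|w\|_{H^1_\rho}$, and
$|Dg|\le\alpha|\nabla w\sigma|+C(1+|w|+|\nabla u(\cdot+y)|)$. By Young's inequality,
\[
E\int_0^T\|\nabla w\|^2dt\le C\|\nabla\Phi\|^2+CE\int_0^T\big(1+\|u\|^2_{H^1_\rho}\big)dt ,
\]
uniformly in $y$. Hence $u\in\mathbb L^2(H^2_\rho)$.\qed

\subsection{Proof of Lemma \ref{wentzell}}

Suppose that $w\in\mathbb L^2(H^2_\rho)$, and put $\ell=Lw+F$. We must show that
\[
w_t(\Xi_t)=w_T(\Xi_T)+\int_t^T(\ell_s-L^\circ_sw_s)(\Xi_s)ds+\int_t^TG_s(\Xi_s)\dB_s-\int_t^T\nabla w_s(\Xi_s)\sigma^\circ_sdW_s .
\]
This identity is linear in $(w,\ell,G)$. The fields are independent of $\Xi$, whose marginals are bounded by a multiple of
$\rho$. So the identity is stable under convergence of $w_t,w_T$ in $L^2(\Omega;L^2_\rho)$, of $w$ in $\mathbb L^2(H^2_\rho)$,
and of $\ell,G$ in $\mathbb L^2(L^2_\rho)$. Using cut-off functions, we may assume that the fields are supported in a fixed
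ball. We then replace them by partial sums of their Fourier series on a larger cube, multiplied by a cut-off function equal
to $1$ on the ball. This leaves the case $w_t(x)=\phi(x)\zeta_t$, where $\phi\in C_c^\infty$ and $\zeta$ is a backward It\^o
process. That case is the product rule obtained by polarizing \cite[Lemma 1.3]{PP}.

If $\Xi=X$ and $w\in\mathbb L^2(H^1_\rho)$, apply the result to $w*\eta_\eps$, where $\eta_\eps$ is a compactly supported
mollifier. Since $a$ and $b$ are Lipschitz, Friedrichs' commutator lemma gives $(Lw)*\eta_\eps-L(w*\eta_\eps)\to0$ in
$\mathbb L^2(L^2_\rho)$. We may therefore let $\eps\to0$.\qed

\subsection{Proof of Lemma \ref{stab}}

Set $\bar\cZ_N=0$, $h_N=h_{N-1}$ and $q_{N-1}=1$. Define
\[
y_n=E|\cY_{t_n}-Y^\pi_{t_n}|^2,\qquad z_n=E\int_{I_n}|\cZ_t-\widetilde Z^\pi_t|^2dt\quad(n<N),\qquad z_N=h_NE|Z^\pi_T|^2 .
\]
By Jensen's inequality, $h_nE|\bar\cZ_n-Z^\pi_{t_n}|^2\le z_n$ for all $n\le N$. Put
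\[
e_n=E\int_{I_n}\big(r_t^2+|\cY_t-\cY_{t_n}|^2+|\cY_t-\cY_{t_{n+1}}|^2+|\cZ_t-\bar\cZ_n|^2+|\cZ_t-\bar\cZ_{n+1}|^2\big)dt .
\]
For $\zeta\in L^2(\cG_{t_n})$ we have $h_nE|\bar\cZ_n-\zeta|^2\le E\int_{I_n}|\cZ_t-\zeta|^2dt$. Since $h_{n-1}\le Ch_n$, it
follows that
\[
\sum_{n<N}e_n\le CR_\pi(\cZ)+CE\int_0^T\big[r_t^2+|\pi|(|F_t|^2+|G_t|^2+|\cZ_t|^2)\big]dt .
\]
On $I_n$ let $\delta f=F-f_n$ and $\delta g=G-g_{n+1}$. Fix $\gamma\in(\kappa\alpha^2,1)$. By (H2), Young's inequality and
$h_n/h_{n+1}\le\kappa q_n$,
\begin{equation}\label{dfg}
E\int_{I_n}|\delta f|^2dt\le C(e_n+h_ny_n+z_n),\qquad
E\int_{I_n}|\delta g|^2dt\le\gamma q_nz_{n+1}+C(e_n+h_ny_{n+1}).
\end{equation}
Subtracting the two equations gives
\[
(\cY_{t_n}-Y^\pi_{t_n})+\int_{I_n}(\cZ-\widetilde Z^\pi)dW-\int_{I_n}\delta f\,dt
=(\cY_{t_{n+1}}-Y^\pi_{t_{n+1}})+\int_{I_n}\delta g\,\dB .
\]
The first two terms on the left are orthogonal, as one sees in the filtration $(\cG_t)$. The two terms on the right are
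orthogonal, as one sees in the backward filtration $(\cF^W_T\vee\cF^B_{t,T})$, to which $\delta g$ is adapted. Taking second
moments, we obtain for every $\eps>0$
\[
y_n+z_n\le y_{n+1}+E\int_{I_n}|\delta g|^2dt+\frac{h_n}\eps(y_n+z_n)+\eps E\int_{I_n}|\delta f|^2dt .
\]
Insert \eqref{dfg}, choose $\eps$ small, and then take $|\pi|$ small. With $s_n=y_n+\gamma z_n$ we get
\[
s_n+\tfrac{1-\gamma}2z_n\le q_n(1+Ch_n)s_{n+1}+Ce_n .
\]
Multiply by $\prod_{j<n}q_j(1+Ch_j)$, which lies in $[1,C]$ by \eqref{grid}, and sum. This gives
\[
\max_ny_n+\sum_nz_n\le C\Big(y_N+z_N+\sum_ne_n\Big).
\]
Finally, for $t\in I_n$ we have $E|\cY_t-Y^\pi_t|^2\le C\big(y_{n+1}+z_n+E\int_{I_n}(|\delta f|^2+|\delta g|^2)ds\big)$, and
$E\int_{I_n}|\cZ_t-Z^\pi_{t_n}|^2dt\le2e_n+2z_n$. The proof is the same on $[0,t_j]$.\qed

\end{document}
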